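\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Deterministic Controlled Remote State Preparation via General Pure
Three-Qubit State and Its Classical Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Protocols are given for the exact controlled remote preparation of arbitrary
one-, two- and $n$-qubit states with unit probability. The channel is any
genuinely entangled pure three-qubit state, together with $n-1$ Bell pairs.
The classical cost is governed by the concurrence of assistance $C$. For one
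qubit, three cbits from the sender are necessary and sufficient when
$2\sqrt2/3\le C<1$, and the least number of messages is asymptotic to
$8\pi/(\sqrt{27}\,C^2)$ as $C\to0$. In both cases one cbit is saved over the
best earlier scheme. For $n$ qubits the optimal cost is $2^n\log(1/C)$ cbits
up to logarithmic terms. This follows from a result for two parties: an
entangled pure state with $d\times d$ reduced state $\rho$ allows exact remote
preparation with $-\log(d^d\det\rho)$ cbits up to logarithmic terms, and no
LOCC protocol uses fewer. For large $n$, the optimal success probability is
also found at every smaller communication rate.
\end{abstract}

\section{Introduction}

Quantum teleportation \cite{Tele} transfers an unknown state by means of
entanglement and classical bits (cbits). When the sender has a classical
description of the state, the task is called remote state preparation (RSP)
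\cite{Lo,Pati,Ben01}. Its cost is well understood if a small error is allowed
and the entanglement is nearly maximal \cite{Ben05,KL}. Less is known about
exact RSP through a partially entangled channel. Ye \emph{et al.} \cite{Ye}
proved that finitely many cbits suffice for every pure channel of full Schmidt
rank. Berry \cite{Berry} gave a scheme whose cost is fixed by the smallest
Schmidt coefficient, and left open whether other kinds of scheme are cheaper.
For a qubit, Hua and Chen \cite{HC14,HC16} optimized this scheme and then
saved about one further cbit.

In controlled remote state preparation (CRSP), a third party must also
cooperate \cite{WangZY,WangC}. Zhang, Zheng and Shu \cite{ZZS} introduced the
general pure three-qubit state as a channel for CRSP, building on the normal
form of Ac\'{\i}n \emph{et al.} \cite{Acin} and on controlled teleportation
\cite{Gao}. Suppose that the controller's outcome $k$ has probability $p_k$ and
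leaves a pair whose reduced state has smaller eigenvalue $\lambda_k$. Their
protocols prepare a complex qubit with probability
$\sum_kp_k\lambda_k\le1/2$, using one cbit from the sender. With an extra Bell
pair and two cbits, they prepare a generic complex two-qubit state with half
that probability. Real states are prepared with probability
$2\sum_kp_k\lambda_k$, a quantity whose maximum was found by Pollock
\emph{et al.} \cite{PWC}.

Gour \emph{et al.} \cite{GMS} showed that the controller can always leave a
pair whose concurrence equals the concurrence of assistance. Combining this
with \cite{Berry} or \cite{HC16} already gives CRSP with unit probability at a
higher classical cost. We take these combinations as the benchmark. We give
cheaper protocols, and prove lower bounds that allow arbitrary measurements and
decoding operations. The results apply equally to RSP without a controller,
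where they answer Berry's question.

In Sec.~2 we treat a qubit, and show that the benchmark can be lowered by
exactly one cbit for strong non-maximal entanglement and in the limit of weak
entanglement. In Sec.~3 we treat a two-qubit state and lower the leading cost
from $6\log(1/C)$ to the optimal $4\log(1/C)$. In Sec.~4 we find the cost, up to
logarithmic terms, for every dimension and every Schmidt spectrum. In Sec.~5 we
find the limiting success probability when fewer cbits are available.
Section~6 concludes.

\section{CRSP for an arbitrary qubit}

Alice, Bob and Charlie hold the particles $a$, $b$ and $c$ of a pure
three-qubit state. In suitable local bases \cite{Acin},
\begin{equation}
\ket{\Phi}_{cab}=a_0\ket{000}+a_1e^{i\mu}\ket{100}+a_2\ket{101}
+a_3\ket{110}+a_4\ket{111},
\end{equation}
with $a_i\ge0$ and $\sum_ia_i^2=1$. Put $\Delta=a_1a_4e^{i\mu}-a_2a_3$ and
\begin{equation}\label{C}
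C=2\sqrt{a_0^2a_4^2+|\Delta|^2},\qquad t=\sqrt{1-C^2},\qquad
\lambda=\frac{1-t}{2}.
\end{equation}

We state the task for all $n$ at once. Only Alice knows the target
$\ket\varphi\in\mathbb C^d$, where $d=2^n$, and she also shares $n-1$ Bell pairs
with Bob. As in \cite{ZZS}, a protocol has three steps. Charlie measures $c$ and
broadcasts one of finitely many outcomes. Alice measures her particles and sends
Bob one of $N$ messages. Bob applies a quantum operation and declares success or
failure. All measurements and operations are arbitrary, but on success Bob must
hold exactly $\ket\varphi$. Let $N_n$ be the least $N$ for which success is
certain for every target. Logarithms are to base 2. Averages over
$\ket\varphi$, and the words ``almost every'', refer to the unitarily invariant
probability measure.

We describe a vector $\sum_i\ket i\otimes\Gamma\ket i$ of Alice and Bob by the
matrix $\Gamma$. Bob's reduced state is $\rho=\Gamma\Gamma^\dagger$, and a POVM
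element $E^T$ of Alice leaves him the unnormalized state
$\Gamma E\Gamma^\dagger$. A normalized two-qubit vector has concurrence
$2|\det\Gamma|$.

\medskip
\emph{Step 1} This step is the construction of \cite{GMS}, written out for
$\ket\Phi$. For $\bra c=c_0\bra0+c_1\bra1$, let $\Gamma(c)$ be the matrix of
$\langle c|\Phi\rangle$. Then
\[
Q(c):=2\det\Gamma(c)=2a_0a_4c_0c_1+2\Delta c_1^2 .
\]
The singular values of the symmetric matrix of $Q$ satisfy
$\omega_0\omega_1=a_0^2a_4^2$ and
$\omega_0^2+\omega_1^2=2a_0^2a_4^2+4|\Delta|^2$, so $\omega_0+\omega_1=C$. By
the Takagi factorization there is an orthonormal basis such that
$Q(c)=\omega_0x_0^2+\omega_1x_1^2$ for
$\bra c=x_0\bra{\varepsilon_0}+x_1\bra{\varepsilon_1}$. Hence
\begin{equation}\label{Omega}
|Q(c)|\le\bra c\Omega\ket c,\qquad
\Omega=\sum_i\omega_i\proj{\varepsilon_i},\qquad\tr\Omega=C .
\end{equation}
Take $(x_0,x_1)=(\cos\vartheta,\sin\vartheta)$, and let $p(\vartheta)$ be the
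probability of this outcome. The continuous function
$Q(\vartheta)-Cp(\vartheta)$ takes opposite values at $\vartheta$ and
$\vartheta+\pi/2$, so it vanishes at some such pair of angles. Charlie measures
in that basis and broadcasts one cbit. Every outcome that occurs leaves a pair
of concurrence $C$, for which $\rho=\diag(1-\lambda,\lambda)$ in the Schmidt
basis.

In lower bounds we may assume that Charlie's POVM has rank-one elements, since
he can refine it while the others ignore the refinement. By Eq.~(\ref{Omega}),
the resulting concurrences obey $\sum_kp_kC_k\le C$. Thus $C$ is the concurrence
of assistance, and every measurement has an outcome with $C_k\le C$.

If $C=0$, all the matrices $\Gamma(c)$ have rank at most one. They then share a
row space or a column space, so $a$ or $b$ factors out of $\ket\Phi$. Therefore
$C>0$ for every genuinely entangled channel, and we assume $C>0$ from now on.

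\medskip
\emph{Step 2} Suppose that $\Gamma$ is invertible and that fixed unitaries
$U_1,\dots,U_N$ satisfy
\begin{equation}\label{crit}
\rho\in\conv\{U_m^\dagger\proj\varphi U_m:\ 1\le m\le N\}
\qquad\text{for every }\ket\varphi .
\end{equation}
Let $q_m$ be the convex weights for the given target. The positive operators
\[
E_m=q_m\Gamma^{-1}U_m^\dagger\proj\varphi U_m(\Gamma^{-1})^\dagger
\]
sum to $I$. Alice measures $\{E_m^T\}$ and sends the outcome $m$.

\medskip
\emph{Step 3} Bob now holds $U_m^\dagger\ket\varphi$. He applies $U_m$ and
obtains $\ket\varphi$ with certainty.

\medskip
Condition (\ref{crit}) is also necessary \cite{HHH,Ye}. We derive this from an
observation that will be needed again.

\begin{quote}
(R) \emph{Fix finitely many $d\times d$ matrices $\Gamma_j$. The following holds
for almost every $\ket\varphi$. If some vector $v$ has
$\Gamma_jv\in\mathbb C\ket\varphi$ for all $j$ and $\Gamma_jv\ne0$ for some $j$,
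then all the $\Gamma_j$ are multiples of one invertible matrix.}
\end{quote}
To prove (R), exclude the ranges of the singular $\Gamma_j$ and the eigenspaces
of the non-scalar matrices $\Gamma_i\Gamma_j^{-1}$. These are finitely many
proper subspaces. For any other target, $\Gamma_jv\neq0$ forces $\Gamma_j$ to be
invertible. Then $\ket\varphi$ is an eigenvector of each
$\Gamma_i\Gamma_j^{-1}$, which must therefore be scalar.

Apply (R) to the matrices $B_j\Gamma$, where the $B_j$ are Bob's Kraus operators
for success on message $m$, and take $v$ in the range of $E_m$. For almost every
target, a message can contribute an amount $P_m>0$ to the success probability
only if $\Gamma$ is invertible and the success operation has a single invertible
Kraus operator $K_m$. In that case
\begin{equation}\label{rigid}
\Gamma E_m\Gamma^\dagger=P_m\,K_m^{-1}\proj\varphi(K_m^{-1})^\dagger,
\qquad\|K_m\|\le1 .
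\end{equation}
In a deterministic protocol Bob may as well always declare success, and then
$K_m$ is unitary. Summing over $m$ gives (\ref{crit}) for almost every target.
The targets satisfying (\ref{crit}) form a closed set, so it holds for all.

The observation also shows that Charlie is needed. If he stays silent, (R)
applies to the matrices $B_j\Gamma(c)$ with $c=0,1$. These can be multiples of
one invertible matrix only if particle $c$ factors out of $\ket\Phi$. Otherwise
exact preparation has probability zero for almost every target.

\medskip
Next we choose the unitaries for a qubit. Let $\mathbf r$ be the Bloch vector of
$\ket\varphi$, let $R_m$ be the rotation induced by $U_m^\dagger$, and put
$H(\mathbf r)=\conv\{R_m\mathbf r\}$. Condition (\ref{crit}) reads
$t\mathbf z\in H(\mathbf r)$ for all $\mathbf r$, where $\mathbf z=(0,0,1)$.
Since $H(-\mathbf r)=-H(\mathbf r)$, we have the following.
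\begin{quote}
(S) \emph{If every $H(\mathbf r)$ contains a point $t'\mathbf z$ with
$t'=t'(\mathbf r)\ge t$, then every $H(\mathbf r)$ contains the segment
$[-t\mathbf z,t\mathbf z]$.}
\end{quote}
In particular, a pair of smaller concurrence never needs fewer messages. So
Step 1 is optimal, and $N_1$ is the least $N$ for which (\ref{crit}) can hold
with $\rho=\diag(1-\lambda,\lambda)$. For $C=1$ it is known that $N_1=4$
\cite{HHH}. For $C<1$ we discuss two cases.

\medskip
(i) \emph{Strong entanglement.} Let $\mathbf y_1,\dots,\mathbf y_4$ be the
vertices of a regular tetrahedron on the Bloch sphere. Choose unitaries $V_m$
such that $V_m\ket0$ has Bloch vector $\mathbf y_m$, and use the eight
corrections $V_m$ and $V_m\sigma_z$. The equal mixture of
$V_m^\dagger\ket\varphi$ and $\sigma_zV_m^\dagger\ket\varphi$ has Bloch vector
$(\mathbf y_m\cdot\mathbf r)\mathbf z$. The tetrahedron has inradius $1/3$, so
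$\max_m\mathbf y_m\cdot\mathbf r\ge1/3$. By (S), $N_1\le8$ whenever $t\le1/3$,
that is, whenever $C\ge2\sqrt2/3$.

On the other hand, four messages never suffice when $t>0$. Suppose that
$R_1,\dots,R_4$ work, with repetitions allowed. Replacing $R_m$ by
$R_mR_1^{-1}$, we may assume $R_1=I$. Let $\mathbf u$ be a unit vector fixed by
$R_iR_j^{-1}$ for some $i\ne j$. The four vectors $R_m^{-1}\mathbf u$ take at
most three values, so they lie in a plane. If $\mathbf r$ is a unit normal of
that plane, $\mathbf u\cdot R_m\mathbf r$ does not depend on $m$. Since
$H(\mathbf r)$ contains both $t\mathbf z$ and $-t\mathbf z$, it follows that
$\mathbf u\cdot\mathbf z=0$.

Thus each $R_iR_j^{-1}$ with $i\neq j$ is a nontrivial rotation about an axis
perpendicular to $\mathbf z$. Up to phases, for $m=2,3,4$,
\[
U_m^\dagger=\cos\beta_m\,I-i\sin\beta_m\,\mathbf u_m\cdot\boldsymbol\sigma,
\qquad\sin\beta_m\ne0,\qquad\mathbf u_m\perp\mathbf z .
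\]
The coefficient of $\sigma_z$ in $U_m^\dagger U_l$ is
$i\sin\beta_m\sin\beta_l\,(\mathbf u_m\times\mathbf u_l)\cdot\mathbf z$, and it
must vanish. Hence the $\mathbf u_m$ are parallel. Then $H(\mathbf u_2)$ is a
single point, which contradicts (S).

\medskip
(ii) \emph{Weak entanglement.} Condition (\ref{crit}) implies
$\max_m\mathbf z\cdot R_m\mathbf r\ge t$ for all $\mathbf r$. So $N_1$ caps,
each of relative area $\lambda$, cover the sphere. A covering of the sphere by
three or more congruent caps has density greater than $2\pi/\sqrt{27}$
\cite[Ch.~V]{FT}. Therefore
\begin{equation}\label{FT}
N_1>\frac{2\pi}{\sqrt{27}\,\lambda}.
\end{equation}

To attain this bound we spend only one message on each cap, and let Alice mix
the messages of neighbouring caps. Fix $0<\eta<1/4$. Divide the Bloch sphere
into finitely many spherical triangles, so small that in a suitable basis the
states of each are proportional to $\ket0+\zeta\ket1$ with
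$\zeta\in D\subset\{|\zeta|\le\eta\}$. Each triangle receives its own messages,
and its change of basis is absorbed in Bob's corrections. The invariant measure
is $d^2\zeta/[\pi(1+|\zeta|^2)^2]$, so the planar regions $D$ have total area at
most $\pi(1+\eta^2)^2$.

Put $s=\sqrt{\lambda/(1-\lambda)}$, and let $C$ be so small that $3s\le\eta$.
Take a triangular lattice of covering radius $s'=(1-12\eta^2)s$. For each
lattice point $y$ within distance $3s$ of $D$, use the correction
\[
U_y=\frac1{\sqrt{1+|y|^2}}\begin{pmatrix}1&-\bar y\\y&1\end{pmatrix},
\qquad\text{so that}\qquad
U_y^\dagger\ket\varphi\propto\ket0+w_y\ket1,\quad
w_y=\frac{\zeta-y}{1+\bar y\zeta}.
\]
Fix $\zeta\in D$. For every $\xi\in\mathbb C$ with $|\xi|\le2s$, some lattice
point satisfies $|\zeta-y-\xi|\le s'$. It has $|\zeta-y|\le3s$, so it is one of
the points used. Since $|\bar y\zeta|\le2\eta^2<1/2$, we have
$|w_y-(\zeta-y)|\le12\eta^2s$, and hence $|w_y-\xi|\le s$. Consequently
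\[
h(\xi):=\min_y\big(|w_y|^2-2\operatorname{Re}\bar\xi w_y\big)\le s^2-|\xi|^2
\qquad(|\xi|\le2s).
\]

We now use an argument familiar from Delaunay triangulations \cite{Rajan}. The
function $h$ is nonnegative at $0$ and negative on the boundary of the disc, so
its maximum on the disc is at an interior point $\xi_0$. The $w_y$ that attain
the minimum at $\xi_0$ have $0$ in their convex hull, for otherwise a small move
of $\xi_0$ would increase $h$. Let $\kappa_y$ be the convex weights. Then
$\sum_y\kappa_yw_y=0$ and $\sum_y\kappa_y|w_y|^2=h(\xi_0)\le s^2$, so
\[
\sum_y\kappa_y(\ket0+w_y\ket1)(\bra0+\bar w_y\bra1)=\diag(1,h(\xi_0)).
\]
After normalization this is a point $t'\mathbf z$ of $H(\mathbf r)$ with
$t'\ge(1-s^2)/(1+s^2)=t$. By (S), condition (\ref{crit}) holds.

A lattice cell has area $\sqrt{27}\,s'^2/2$. As $C\to0$, the number of messages
is therefore at most
\[
(1+o(1))\,\frac{2\pi(1+\eta^2)^2}{\sqrt{27}\,(1-12\eta^2)^2s^2}.
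\]
Here $s^2\sim\lambda\sim C^2/4$, and $\eta$ is arbitrary. Together with
Eq.~(\ref{FT}) and case (i), this proves the following.

\begin{result}
For every channel with $C>0$, an arbitrary qubit can be prepared with unit
probability and one cbit from Charlie. Two cbits from Alice suffice if and only
if $C=1$. Three are necessary and sufficient if $2\sqrt2/3\le C<1$. Moreover,
\begin{equation}
N_1=(1+o(1))\,\frac{8\pi}{\sqrt{27}\,C^2}\qquad(C\to0).
\end{equation}
\end{result}

The scheme of \cite{HC16} uses $4K$ messages, where $K$ antipodal pairs of the
above caps cover the sphere. For $C<1$ this requires $K\ge3$, hence at least
four whole cbits. Also, $4K$ exceeds twice the right side of Eq.~(\ref{FT}). So
one cbit is saved in both cases, and this is the most that can be saved relative
to an optimal covering.

\section{CRSP for a two-qubit state}

The channel is now $\ket\Phi_{cab}\ket{\phi^+}_{a'b'}$, where $\ket{\phi^+}$ is
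a Bell pair, and the target has four arbitrary complex coefficients. We use the
Hopf map for two qubits \cite{MD}. The five matrices
\[
\boldsymbol\gamma=(\gamma_1,\dots,\gamma_5)=
(\sigma_x\otimes I,\ \sigma_y\otimes\sigma_x,\ \sigma_y\otimes\sigma_y,\
\sigma_y\otimes\sigma_z,\ \sigma_z\otimes I)
\]
anticommute, and $\mathbf r=\bra\varphi\boldsymbol\gamma\ket\varphi$ lies on the
unit sphere $S^4$. Indeed, write
$\ket\varphi=\ket0\otimes v+\ket1\otimes w$. Then $r_5=\|v\|^2-\|w\|^2$, while
$r_1,\dots,r_4$ are twice the real inner products of $v$ with
$w,-i\sigma_xw,-i\sigma_yw,-i\sigma_zw$. These four vectors are orthogonal in
$\mathbb R^4$ and have equal length, so
$r_1^2+\dots+r_4^2=4\|v\|^2\|w\|^2$.

\medskip
\emph{Step 1} Charlie measures as in Sec.~2. In the Schmidt basis Bob's reduced
state is $\rho=(I+t\gamma_5)/4$.

\medskip
\emph{Step 2} Let $\theta=\arcsin C$. Fix a maximal set $\mathcal Y\subset S^4$
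whose points are at mutual angles at least $\theta$. For
$\mathbf y\in\mathcal Y$, the matrix $\mathbf y\cdot\boldsymbol\gamma$ is a
traceless Hermitian involution, so it equals $V_{\mathbf y}\gamma_5V_{\mathbf
y}^\dagger$ for some unitary $V_{\mathbf y}$. Let $W$ run over the eight
operators $\{I,\sigma_z\}\otimes\{I,\sigma_x,\sigma_y,\sigma_z\}$. Averaging
over $W$ removes all Pauli components except $I$ and $\gamma_5$, so
\[
\frac18\sum_WW^\dagger V_{\mathbf y}^\dagger\proj\varphi V_{\mathbf y}W
=\frac{I+(\mathbf y\cdot\mathbf r)\gamma_5}{4}.
\]
By maximality, $\mathcal Y$ has points within angle $\theta$ of $\mathbf r$ and
of $-\mathbf r$. They satisfy $\mathbf y\cdot\mathbf r\ge t$ and
$\mathbf y'\cdot\mathbf r\le-t$. A mixture of the two averages equals $\rho$, so
(\ref{crit}) holds. Alice makes the corresponding measurement and sends its
outcome $(\mathbf y,W)$.

\medskip
\emph{Step 3} Bob applies $V_{\mathbf y}W$ and obtains $\ket\varphi$.

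\medskip
Next we count the messages. A cap of radius $\beta$ on $S^4$ has relative
volume $g(\sin^2(\beta/2))$, where $g(x)=3x^2-2x^3$ is increasing on $[0,1]$.
The open caps of radius $\theta/2$ about the points of $\mathcal Y$ are
disjoint, and $\sin^2(\theta/4)\ge C^2/16$. Hence
\[
8|\mathcal Y|\le\frac{8}{g(C^2/16)}\le\frac{16384}{23\,C^4}<\frac{713}{C^4}.
\]

Conversely, in any deterministic protocol some outcome of Charlie has
$C_k\le C$, so $\lambda_k\le\lambda$. By (\ref{crit}), for each target some
$U_m^\dagger\ket\varphi$ has weight at most $\lambda$ on the subspace
$\gamma_5=-1$. The weight of a random state of $\mathbb C^4$ on a
two-dimensional subspace has density $6x(1-x)$. Thus $N_2\,g(\lambda)\ge1$.
Finally, $g(\lambda)\le8\lambda^2(1-\lambda)^2=C^4/2$ for $\lambda\le1/2$. We
have obtained the following.

\begin{result}
For every channel with $C>0$, an arbitrary two-qubit state can be prepared with
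unit probability and one cbit from Charlie, and
\begin{equation}
2\,C^{-4}\le N_2\le713\,C^{-4}.
\end{equation}
\end{result}

For comparison, if $\nu_{\min}$ is the smallest eigenvalue of $\rho$, the
schemes of \cite{Berry} use at least
\begin{equation}\label{berry}
\log[d^2(d-1)]+(d-1)\log\frac{1}{(d-1)\nu_{\min}}
\end{equation}
cbits. Here $\nu_{\min}=\lambda/2$, so their cost is $6\log(1/C)+O(1)$, whereas
the optimum is $4\log(1/C)+O(1)$.

\section{CRSP for an $n$-qubit state}

\emph{Step 1} Charlie again measures as in Sec.~2. With the Bell pairs included,
Bob's reduced state is $\rho=\diag(1-\lambda,\lambda)\otimes(2/d)I$, so
$d^d\det\rho=C^d$.

The remaining steps do not depend on this special form. We therefore allow any
$d\ge2$ and any $d\times d$ pure state with
$\rho=\diag(\nu_1,\dots,\nu_d)>0$, and we put
\begin{equation}
L=-\log(d^d\det\rho)\ge0 .
\end{equation}
The number $2^{-L/d}$ is the G-concurrence of the state \cite{Gour}.

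\medskip
\emph{Step 2} For a unit vector $\psi$, let
$x(\psi)=(|\psi_1|^2,\dots,|\psi_d|^2)$. Suppose that fixed unitaries $V_m$
satisfy
\begin{equation}\label{diagcrit}
\nu\in\conv\{x(V_m^\dagger\varphi)\}\qquad\text{for every }\ket\varphi .
\end{equation}
Let $Z=\diag(e^{2\pi ij/d})_{j=1}^d$. As in \cite{Ye}, averaging over
conjugation by $Z^l$, $0\le l<d$, removes all off-diagonal entries. So the
unitaries $V_mZ^l$ satisfy (\ref{crit}). Alice makes the corresponding
measurement and sends $(m,l)$.

\medskip
\emph{Step 3} Bob applies $V_mZ^l$ and obtains $\ket\varphi$.

\medskip
It remains to find a short list $V_m$. We choose it at random, as was done for
maximally entangled channels in \cite{Ben05}. For random $\psi$, the point
$x(\psi)$ is uniform on the probability simplex. We first bound the probability
of a half-space through $\nu$ by a change of measure. Related estimates for
general convex bodies are given in \cite{BC,Pafis}.

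The map $y\mapsto x$ with $x_j=\nu_jy_j/(\nu\cdot y)$ is a bijection of the
simplex, with Jacobian $(\nu\cdot y)^{-d}\prod_j\nu_j$. The Jacobian has mean
one, which after rescaling is the standard identity
\begin{equation}\label{ident}
\E_\varphi\,\bra\varphi A\ket\varphi^{-d}=\frac1{\det A}\qquad(A>0).
\end{equation}
Let $u\in\mathbb R^d$ be nonzero with $u\cdot\nu=0$. For $y$ uniform on the
simplex, put
\[
X=\sum_ju_j\nu_jy_j,\qquad Y=d\,(d\,\nu\cdot y-1).
\]
The same change of variables gives
\begin{equation}\label{tilt}
\Pr[u\cdot x\ge0]=2^{-L}\,\E\big[(1+Y/d)^{-d}\,\mathbf 1_{X\ge0}\big]
\ge2^{-L}\,\E\big[e^{-Y}\mathbf 1_{X\ge0}\big].
\end{equation}
Both $X$ and $Y$ have mean zero. From
$\E y_iy_j=(1+\delta_{ij})/[d(d+1)]$ we obtain
\[
\E Y^2=\frac{d^2\big(d\sum_j\nu_j^2-1\big)}{d+1}<d^2 .
\]

We use two facts from convex geometry. A half-space containing the centroid of
a convex body contains at least a fraction $1/e$ of its volume \cite{Gru}. A
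log-concave probability density $f$ on $\mathbb R^k$ with mean zero satisfies
$f(0)\ge e^{-k}\sup f$ \cite{Fra}.

The first fact gives $\Pr[X\ge0]\ge1/e$, and then the Cauchy--Schwarz inequality
gives $\E[Y\mid X\ge0]\le d\sqrt e$. The vector $(X,Y)$ is an affine image of
$y$, so it has a log-concave density $f$ on a linear subspace of dimension
$k\in\{1,2\}$. By the second fact,
\[
f(w/d)\ge f(w)^{1/d}f(0)^{1-1/d}\ge e^{-2}f(w).
\]
Substituting $w\to w/d$ in the integral and applying Jensen's inequality, we get
\[
\E\big[e^{-Y}\mathbf 1_{X\ge0}\big]
\ge\frac{1}{e^2d^2}\,\E\big[e^{-Y/d}\mathbf 1_{X\ge0}\big]
\ge\frac{e^{-3-\sqrt e}}{d^2}>\frac1{105\,d^2}.
\]
By Eq.~(\ref{tilt}), for every target, every such $u$ and a Haar random unitary
$V$,
\begin{equation}\label{depth}
\Pr\big[u\cdot x(V^\dagger\varphi)\ge0\big]>\alpha:=\frac{2^{-L}}{105\,d^2}.
\end{equation}

A single list must serve all $\varphi$ and $u$. We apply the $\varepsilon$-net
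theorem \cite{HW,BEHW} in the following form. For a probability measure on
$\mathbb R^v$ and $0<\alpha<1$, its support contains a set of at most
$\lceil(8v/\alpha)\log(13/\alpha)\rceil$ points that meets every closed
homogeneous half-space of measure greater than $\alpha$.

Map $V$ to the $d$-tuple of Hermitian matrices $(V\proj jV^\dagger)_j$, regarded
as a point of $\mathbb R^{d^3}$. The quantity $u\cdot x(V^\dagger\varphi)$ is
linear in this point. So the theorem, with $v=d^3$, gives a list $V_m$ that
meets all the events in Eq.~(\ref{depth}). This list satisfies
(\ref{diagcrit}). Otherwise, for some target there would be a $u$ with
$u\cdot x(V_m^\dagger\varphi)<u\cdot\nu$ for all $m$. Subtracting a constant
from every entry of $u$ makes $u\cdot\nu=0$, which is a contradiction. The
number of messages is thus at most
\begin{equation}\label{upper}
d\,\big\lceil840\,d^5\,2^L\log(1365\,d^2\,2^L)\big\rceil .
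\end{equation}

\medskip
Next we prove a lower bound. Here we drop the three-step order and allow any
protocol of local operations and classical communication (LOCC) in which only
Alice knows the target. Suppose that it has $M$ possible transcripts, and that
it succeeds exactly with probability at least $P$ for every target.

A transcript $m$ followed by success is described by a product of local maps.
Let $E_m^T$ be Alice's POVM element, $B_{mj}$ Bob's Kraus operators, and
$\sum_l\proj{c_{ml}}$ Charlie's POVM element. Only $E_m$ depends on the target,
and
\begin{equation}\label{complete}
\sum_{m,j,l}E_m^T\otimes B_{mj}^\dagger B_{mj}\otimes\proj{c_{ml}}\le I .
\end{equation}
Let $\Gamma(c)$ now include the Bell pairs. Then $d|\det\Gamma(c)|^{2/d}=|Q(c)|$,
so Eq.~(\ref{Omega}) gives
\begin{equation}\label{G}
d\,|\det\Gamma(c)|^{2/d}\le\bra c\Omega\ket c .
\end{equation}
A general two-party channel also obeys Eq.~(\ref{G}), with a one-dimensional
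space for Charlie and $\Omega=2^{-L/d}$. We treat the two cases together.

By (R), for almost every target only those transcripts contribute for which
\[
B_{mj}\Gamma(c_{ml})=z_{mjl}\Gamma_m,\qquad\sum_{j,l}|z_{mjl}|^2=1,
\]
with $\Gamma_m$ invertible. This property does not depend on the target, and we
restrict $m$ to these transcripts. Exactness means
$\Gamma_mE_m\Gamma_m^\dagger=P_m\proj\varphi$, so
\[
P_m=\frac{\tr E_m}{\|\Gamma_m^{-1}\varphi\|^2}
=\tr E_m\,|\det\Gamma_m|^{2/d}f_m(\varphi)^{1/d},\qquad
f_m(\varphi):=\frac{\|\Gamma_m^{-1}\varphi\|^{-2d}}{|\det\Gamma_m|^{2}}.
\]
By Eq.~(\ref{ident}), each $f_m$ has mean one. As in the monotonicity proof of
\cite{GMS}, we use $|\det B|^{2/d}\le\tr(B^\dagger B)/d$. With
Eqs.~(\ref{complete}) and (\ref{G}) this yields
\begin{align*}
\sum_m\tr E_m\,|\det\Gamma_m|^{2/d}
&=\sum_{m,j,l}\tr E_m\,|\det B_{mj}|^{2/d}\,|\det\Gamma(c_{ml})|^{2/d}\\
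&\le\frac1{d^2}\sum_{m,j,l}\tr E_m\,\tr(B_{mj}^\dagger B_{mj})\,
\bra{c_{ml}}\Omega\ket{c_{ml}}\le\tr\Omega .
\end{align*}
Hence $P\le\sum_mP_m\le\tr\Omega\cdot\max_mf_m(\varphi)^{1/d}$, and so
$P^d\le(\tr\Omega)^d\sum_mf_m(\varphi)$ for almost every target. Averaging gives
\begin{equation}\label{lower}
M\ge\left(\frac{P}{\tr\Omega}\right)^d .
\end{equation}
Applying the two-party case to an outcome of Charlie with $C_k\le C$ also gives
$N_n\ge C^{-d}$. Equations (\ref{upper}) and (\ref{lower}) prove the following.

\begin{result}
Let $N(\rho)$ be the least number of messages for exact deterministic RSP of an
arbitrary state of $\mathbb C^d$ through a $d\times d$ pure state with reduced
state $\rho>0$. With $L=-\log(d^d\det\rho)$,
\begin{equation}\label{main}
L\le\log N(\rho)\le L+6\log d+\log(L+2\log d+11)+10 .
\end{equation}
For CRSP the same bounds hold for $\log N_n$ with $L=2^n\log(1/C)$, so that
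\begin{equation}
\log N_n=2^n\log\frac1C+O\Big(n+\log\log\frac2C\Big).
\end{equation}
In both settings, every exact deterministic LOCC protocol has at least $2^L$
transcripts, whatever the order and direction of its messages.
\end{result}

Thus the cost is governed by the determinant of $\rho$, and not by its smallest
eigenvalue. For fixed $C<1$ and large $n$, Eq.~(\ref{berry}) amounts to
$-\log(1-t)$ cbits per amplitude of the target. The optimum is
$-\frac12\log(1-t^2)$. This is always less than half as much, and the ratio
tends to zero as $C\to1$.

\section{CRSP with limited classical communication}

We return to the success probability, the quantity studied in \cite{ZZS}. Fix
$R>0$ and allow Alice $R\,2^n$ cbits. Let $P_n(R)$ be the supremum of the
success probabilities that three-step protocols can guarantee for all $n$-qubit
targets. Define $\ell\in(0,1/2)$ by $4\ell(1-\ell)=2^{-2R}$, and put
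\begin{equation}
F(\ell)=\sup\sum_kp_k\min\{1,\lambda_k/\ell\},
\end{equation}
where the supremum is over rank-one POVMs on the qubit $c$. This is the
probability, considered in \cite{GMS}, of extracting from $\ket\Phi$ a pair of
concurrence $2^{-R}$. The function $F$ is continuous, because $F(\ell)$ is
nonincreasing and $\ell F(\ell)$ is nondecreasing. Fix $\ell'\in(\ell,1/2)$.

\medskip
\emph{Step 1} Charlie measures a POVM that is nearly optimal for $F(\ell')$ and
broadcasts the outcome $k$.

\medskip
\emph{Step 2} If $\lambda_k<\ell'$, Alice applies the usual local filter
\cite{BBPS} to $a$. It raises the smaller eigenvalue to $\ell'$ with probability
$\lambda_k/\ell'$, and one extra message reports its failure. If the filter
succeeds or is not needed, the pair has concurrence at least
$2\sqrt{\ell'(1-\ell')}>2^{-R}$, and Alice proceeds as in Sec.~4.

\medskip
\emph{Step 3} Unless a failure is reported, Bob applies the correction of
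Sec.~4.

\medskip
By Eq.~(\ref{main}), the cost is below $R\,2^n$ for large $n$. Letting
$\ell'\to\ell$ gives $\liminf_nP_n(R)\ge F(\ell)$.

For the converse, fix $\ell''\in(0,\ell)$, any protocol with $N\le2^{Rd}$, and
an outcome $k$ of Charlie. Let $\Pi$ be a spectral projector of rank $d/2$ on
which Bob's reduced state has weight $\lambda_k$; if $\lambda_k=1/2$, take any
projector of that rank. By Eq.~(\ref{rigid}), for almost every target,
\[
\sum_mP_m\|\Pi K_m^{-1}\varphi\|^2\le\lambda_k .
\]
If $\sum_mP_m>\lambda_k/\ell''$, some message has
$\|\Pi K_m^{-1}\varphi\|^2<\ell''$. Since $\|K_m\|\le1$,
\[
\|\varphi-K_m(I-\Pi)K_m^{-1}\varphi\|^2<\ell''.
\]
So $\ket\varphi$ has weight less than $\ell''$ outside the fixed
$d/2$-dimensional subspace $K_m\ker\Pi$.

Let $A$ equal $1/[2(1-\ell'')]$ on that subspace and $1/(2\ell'')$ on its
orthogonal complement. Such a target has $\bra\varphi A\ket\varphi\le1$. By
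Eq.~(\ref{ident}) and Markov's inequality, these targets have measure at most
$[4\ell''(1-\ell'')]^{d/2}$. Summing over the messages and averaging over $k$
and $\ket\varphi$, we find
\[
P_n(R)\le F(\ell'')+\left[\frac{\ell''(1-\ell'')}{\ell(1-\ell)}\right]^{d/2}.
\]
Letting $n\to\infty$ and then $\ell''\to\ell$ proves the following.

\begin{result}
For every $R>0$,
\begin{equation}
\lim_{n\to\infty}P_n(R)=F\!\left(\frac{1-\sqrt{1-2^{-2R}}}{2}\right).
\end{equation}
\end{result}

As $R\to0$, this tends to $F(1/2)=2\sup\sum_kp_k\lambda_k$. By \cite{PWC}, that
value is twice the least eigenvalue of the reduced states of $a$ and $b$ in
$\ket\Phi$. It is the optimal probability of controlled teleportation, and has
the form obtained in \cite{ZZS} for real targets. At $R=\log(1/C)$ the limit
reaches one.

\section{Conclusions}

Every genuinely entangled pure three-qubit state supports exact CRSP of
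arbitrary complex states with unit probability. The controller sends one cbit,
and the sender's cost is governed by the single number $C$ of Eq.~(\ref{C}).
The sender uses more cbits than in the probabilistic protocols of \cite{ZZS},
and the lower bounds show how far this is unavoidable. For a qubit, the cost is
optimal in whole cbits when $C\ge2\sqrt2/3$, and the number of messages has the
optimal leading constant as $C\to0$. For two qubits, the cost is optimal up to
an additive constant. In general it is $-\log(d^d\det\rho)$ up to logarithmic
terms, which gives the G-concurrence an operational meaning in exact RSP.

Some questions remain. We have not found the exact value of $N_1$ for each
$C<1$, and the unitaries of Sec.~4 are shown to exist but are not given
explicitly. The logarithmic terms in Eq.~(\ref{main}) are also not sharp. In
particular, our bounds do not decide Lo's conjecture \cite{Lo} that exact
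deterministic RSP always needs $2\log d$ cbits.

\end{document}
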